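\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{main}{Main Theorem}
\newtheorem{assumption}{Assumption}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\ve}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Diameter bounds for Ricci flows of cohomogeneity one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider compact Ricci flows that are invariant under a group action with orbits of codimension one. We assume that the normalizer of the principal isotropy algebra is spanned by that algebra and the center, as it is for multiply warped products of spheres, warped Berger metrics, and all principal orbits of nonzero Euler characteristic. We prove in every dimension that the diameter of such a flow stays bounded up to any finite singular time, and that a scale-invariant form of this bound holds at all locations and scales. We assume nothing about the sign of the curvature, its rate of blowup, or the singularity models.
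\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Ricci flow on a compact manifold can shrink distances to zero in finite time. It is much harder to decide whether it can stretch them to infinity. The volume stays bounded, but this does not prevent a thin region from becoming very long, and a Type-I curvature bound by itself only limits the stretching to a fixed factor on each of infinitely many scales. In dimension three, the assertion that the diameter stays bounded goes back to \cite{Per02} and is known as Perelman's bounded diameter conjecture. It was proved for Type-I flows by Gianniotis \cite{Gia25} and in general by Fang and Li \cite{FL25b}.

Less is known in higher dimensions. Topping \cite{Top05} bounded the diameter in terms of $\int|R|^{(n-1)/2}$. For K\"ahler--Ricci flow, there are diameter bounds in the Fano case \cite{ST08} and at singularities where the volume does not collapse \cite{GPSS24}. For flows with symmetry, the diameter has been bounded for certain rotationally symmetric neckpinches \cite{AK07}, and for a class of warped Berger metrics on $\mc S^1\times\mc S^3$ by Isenberg, Knopf, and \v Se\v sum \cite{IKS16}. These last two results concern Type-I singularities. But symmetric flows also form Type-II singularities at their singular orbits. These include degenerate neckpinches \cite{GZ08,AIK15}, Eguchi--Hanson bubbles \cite{App23}, and singularities modeled on Ricci-flat cones, whose curvature can blow up faster than any prescribed power \cite{Sto19}.

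In this paper, we prove the diameter bound in all dimensions for a class of symmetries that contains all of those just mentioned, with arbitrary invariant initial data. Our only hypothesis concerns the group action.

\begin{assumption}\label{A}
$\big(M^n,g(t)\big)$, $0\leq t<T<\infty$, is a Ricci flow on a closed connected manifold. A compact connected Lie group $G$ acts by isometries, with principal orbits $G/H$ of codimension one. The normalizer of $\mf h$ in $\mf g$ is $\mf h+\mf z$, where $\mf z$ is the center of $\mf g$.
\end{assumption}

The last condition holds for products of spheres, for Berger spheres, for torus bundles over flag manifolds on which the structure torus acts as part of $G$, and whenever $\chi(G/H)\neq0$. See Appendix~\ref{Examples}.

The orbit space $\mc B=M/G$ is an interval or a circle. Given a time $t_1$ and an orbit $\sigma\in\mc B$, let $\nu_{\sigma,\tau}$ be the probability measure at time $t_1-\tau$ obtained by solving the conjugate heat equation, starting from the invariant probability measure on $\sigma$ at time $t_1$. Define
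\begin{equation}\label{DefD}
D_\tau(\sigma,\sigma'):=\sup_u\left\{\int u\,d\nu_{\sigma,\tau}-\int u\,d\nu_{\sigma',\tau}\right\},
\end{equation}
where $u$ ranges over the invariant functions that are $1$-Lipschitz for $g(t_1-\tau)$. Up to an error of order $\sqrt\tau$, this is the distance at the earlier time between the orbits near which the two measures concentrate. Our main result is the following.

\begin{main}
If a Ricci flow satisfies Assumption~\ref{A}, then there exists $C<\infty$ with the following properties.
\smallskip

\noindent\textsc{(i)} For all $t\in[0,T)$, one has $\diam\big(M,g(t)\big)\leq C$.
\smallskip

\noindent\textsc{(ii)} For all $t_1\in[T/2,T)$, $\tau\in(0,t_1]$, $\sigma\in\mc B$, and $r>0$, one has
\[
\big|\{\sigma'\in\mc B:D_\tau(\sigma,\sigma')\leq r\}\big|\leq C\big(r+\sqrt\tau\big),
\]
where $|\cdot|$ denotes length in $\mc B$ at time $t_1$.
\end{main}

We do not settle the problem for flows without symmetry. Nor do we treat every action of cohomogeneity one: triaxial metrics with principal orbit $\mathrm{SU}(2)$, for instance, violate Assumption~\ref{A}.

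The proof does not classify singularities. It rests on an exact entropy formula for mixtures of the measures $\nu_{\sigma,\tau}$, which charges the stretching of $\mc B$ to the failure of these measures to be self-similar. The principle that entropy pinching at nearby points controls distortion summably over scales is due to Cheeger, Jiang, and Naber \cite{CJN21}, and versions of it for Ricci flow appear in \cite{Gia25,FL25b}. Our calculation for mixtures resembles the proof of concavity of entropy power \cite{Vil00}. Entropies adapted to a group action were used by Lott \cite{Lot10} to study long-time behavior.

The paper is organized as follows. In Section~\ref{Kernels}, we recall the estimates that we need from the literature. In Section~\ref{Orbits}, we attach to each orbit $n-1$ scales, at which its various directions cease to look large. This is the only place where the normalizer condition is used. In Section~\ref{Defect}, we show that $\nu_{\sigma,\tau}$ is nearly self-similar between these scales. We derive the entropy formula in Section~\ref{Mixtures} and prove the Main Theorem in Section~\ref{Proof}. Appendix~\ref{Actions} collects elementary facts about the actions, and Appendix~\ref{Examples} gives examples.

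\section{Heat kernels on invariant flows}\label{Kernels}

By Lemma~\ref{Cover} (in Appendix~\ref{Actions}), we may assume that the action is effective and has no exceptional orbits. We write $\pi:M\to\mc B$ for the projection, $m:=n-1$, and $\partial_s$ for a unit normal to the principal orbits. We fix a bi-invariant inner product on $\mf g$ and identify elements of $\mf g$ with Killing fields.

We fix $t_1\in[T/2,T)$ and write $\tau=t_1-t$. Constants $c,C>0$ may change from line to line. They depend on the flow and the action, but not on $t_1$, on $\tau$, or on any choice of points.

\subsection{Known estimates}
The maximum principle gives $R\geq-C$, and hence $\Vol M\leq C$. Killing fields satisfy $(\partial_t-\Delta)|X|^2=-2|\nabla X|^2$. So each unit vector $X\in\mf g$ obeys
\begin{equation}\label{KillingBound}
|X(x)|_{g(t)}\leq C.
\end{equation}

For a smooth positive probability measure $d\nu=e^{-f}dV$ on a time slice, we set
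\[
B:=\Rc+\nabla^2f,\qquad \mc S:=\int f\,d\nu,\qquad
\mc F:=\int\big(R+|\nabla f|^2\big)\,d\nu=\int\tr B\,d\nu.
\]
We denote by $\nu_{y,\tau}$ the conjugate heat kernel measure based at $(y,t_1)$, so that $\nu_{\sigma,\tau}$ is its average over $y\in\sigma$. We write $W_1$ for the $1$-Wasserstein distance, and we define the curvature radius by
\[
\rho(x,t):=\sup\big\{r\leq1:|\Rm|(\cdot,t)\leq r^{-2}\text{ on }B_t(x,r)\big\}.
\]
The following facts hold on any compact Ricci flow with $T<\infty$.

\begin{enumerate}
\item[(K1)] \cite{Bam20a} The heat equation preserves Lipschitz bounds. Thus $W_1(\nu_{y,\tau},\nu_{y',\tau})$ is nonincreasing in $\tau$ and is at most $d_{t_1}(y,y')$. The measure $\nu_{y,\tau}$ has density at most $C\tau^{-n/2}$ and satisfies $\tau\mc F\leq n/2$. It has a \emph{center}, which is a point $z$ such that
\[
\nu_{y,\tau}\big\{d_{t_1-\tau}(z,\cdot)\geq k\sqrt\tau\big\}\leq Ce^{-k^2/9}\qquad\text{for all }k\geq0.
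\]

\item[(K2)] \cite{Zha06} A solution $0<u\leq1$ of the heat equation on $(t_1-\tau,t_1]$ satisfies $\tau|\nabla u|^2\leq u^2\log(1/u)$ at time $t_1$. Integrating this, one finds for every Borel set $U$ that $\nu_{y',\tau}(U)\geq c\,\nu_{y,\tau}(U)^2$ whenever $d_{t_1}(y,y')\leq\sqrt\tau$.

\item[(K3)] \cite{Per02,CGT82,Bam20a} If $r\leq\rho(x,t)$, then $\Vol B_t(x,r)\geq cr^n$, and the injectivity radius at $x$ is at least $cr$. If $t\geq T/4$, then $\Vol B_t(x,r)\leq Cr^n$ for all $r>0$.

\item[(K4)] \cite{Bam20b,FL25a} If $t\geq T/4$, then $\int_{B_t(x,r)}\rho^{-1}\,dV\leq Cr^{n-1}$ for all $r>0$.
\end{enumerate}

The last fact follows from Bamler's quantitative stratification, in its form for a single time slice. This states that for $0<p<2$, $a<\infty$, and $r\leq r_0$, one has $\int_P\rho^{-p}\,dV\leq C(p,a)\,r^{n-p}$, where $P$ is the set of points at time $t$ whose conjugate heat kernels at time $t-r^2$ are within $W_1$-distance $ar$ of that of $x$. For $a=1$, the set $P$ contains $B_t(x,r)$. For $r=r_0$ and $a$ large, it is all of $M$, which gives (K4) for $r>r_0$.

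\subsection{The density of length}
By (K1), the pseudometric $D_\tau$ is nonincreasing in $\tau$ and is bounded by the distance in $\mc B$ at time $t_1$. Let $z_\sigma\in\mc B$ be the image of a center of $\nu_{y,\tau}$, where $y\in\sigma$. With distances in $\mc B$ taken at time $t_1-\tau$, we then have
\begin{equation}\label{Centers}
\nu_{\sigma,\tau}\big\{d(\pi(\cdot),z_\sigma)\geq k\sqrt\tau\big\}\leq Ce^{-k^2/9},
\qquad
\big|D_\tau(\sigma,\sigma')-d(z_\sigma,z_{\sigma'})\big|\leq C_1\sqrt\tau.
\end{equation}
Our goal is to bound
\begin{equation}\label{DefA}
A:=\sup_{0<\tau\leq t_1}\ \sup_{\sigma\in\mc B}\
\tau^{-1/2}\,\big|\{\sigma':D_\tau(\sigma,\sigma')\leq(C_1+1)\sqrt\tau\}\big|
\end{equation}
independently of $t_1$. This quantity is finite, because the flow is smooth on $[0,t_1]$. By sorting the points $z_{\sigma'}$ into intervals of length $\sqrt\tau$, one sees that
\begin{equation}\label{Ahlfors}
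\big|\{\sigma':D_\tau(\sigma,\sigma')\leq k\sqrt\tau\}\big|\leq C(1+k)A\sqrt\tau\qquad\text{for all }k\geq0.
\end{equation}

\subsection{Evolution of entropies}
Let $d\nu=e^{-f}dV$ be an invariant solution of the conjugate heat equation of mass one. Perelman's formulas \cite{Per02} are
\begin{equation}\label{Perelman}
\frac{d\mc S}{d\tau}=\mc F,\qquad\frac{d\mc F}{d\tau}=-2\int|B|^2\,d\nu.
\end{equation}
The diffeomorphisms $\phi_\tau$ generated by $\partial_\tau\phi_\tau=\nabla f\circ\phi_\tau$ commute with $G$ and satisfy
\begin{equation}\label{Transport}
\partial_\tau(\phi_\tau^*\nu)=0,\qquad\partial_\tau(\phi_\tau^*g)=2\phi_\tau^*B.
\end{equation}
Let $h:=-\int_{\mc B}p\log p\,ds$, where $p\,ds=\pi_*\nu$ and $ds$ is arclength at time $t_1-\tau$. Then $h=\mc S-\int\log\Vol(Gx)\,d\nu(x)$. By \eqref{Transport}, the derivative of the last integral is $\int(\tr B-B_{ss})\,d\nu$, where $B_{ss}=B(\partial_s,\partial_s)$. Therefore
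\begin{equation}\label{Evolve-h}
\frac{dh}{d\tau}=\int B_{ss}\,d\nu.
\end{equation}
Jensen's inequality, applied with an exponential reference density, shows that for $z\in\mc B$,
\begin{equation}\label{MaxEntropy}
\int d(\pi(\cdot),z)\,d\nu\leq r\quad\Longrightarrow\quad h\leq\log r+C.
\end{equation}

\section{Controlling the orbits}\label{Orbits}

Let $Z$ be the identity component of the center of $G$. It acts freely on each principal orbit, because the action of $G$ is effective. At a principal point $x$ with isotropy algebra $\mf h_x$, we split
\[
T_x(Gx)=\mc N_x\oplus\mc C_x,
\]
where $\mc C_x$ is the subspace annihilated by $\mf h_x$, and $\mc N_x$ is the sum of the nontrivial irreducible subrepresentations. This splitting is preserved by equivariant diffeomorphisms and is orthogonal for every invariant metric. Assumption~\ref{A} says exactly that $\mc C_x=T_x(Zx)$. We write $m_1=\dim\mc N_x$ and $m_2=\dim Z$.

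\subsection{The shape of an orbit}
Let $q_x$ be the quadratic form on $\mf g$ that assigns to $X$ the squared length of the $\mc N_x$-component of $X(x)$. We denote its positive eigenvalues by $\lambda_1\geq\dots\geq\lambda_{m_1}$.

The flat torus $Zx$ is the quotient of $\mf z$, equipped with the norm $|X(x)|$, by a fixed lattice $\Gamma$. Let $v_k(x)$ be the least covolume of a subgroup of $\Gamma$ of rank $k$, with $v_0=1$. We define
\[
\lambda_{m_1+j}:=\big(v_{m_2-j+1}/v_{m_2-j}\big)^2,\qquad1\leq j\leq m_2.
\]
By Minkowski's second theorem, $v_k$ is comparable to the product of the first $k$ successive minima of $\Gamma$. So $\lambda_{m_1+j}^{1/2}$ is comparable to the successive minimum of index $m_2-j+1$.

The functions $\lambda_1,\dots,\lambda_m$ are invariant and continuous on the principal set, and
\begin{equation}\label{OrbitVolume}
\log\Vol(Gx)=\frac12\sum_{i=1}^m\log\lambda_i(x)+\mathrm{const}.
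\end{equation}
By \eqref{KillingBound}, one has $\lambda_i\leq C$. It then follows from \eqref{OrbitVolume} that each $\log\lambda_i$ is integrable on $M$. We call a set of indices \emph{admissible} if it has the form
\[
I=\{1,\dots,j\}\cup\{m_1+1,\dots,m_1+j'\},\qquad0\leq j\leq m_1,\quad0\leq j'\leq m_2.
\]

\begin{lemma}\label{Projection}
For each admissible $I$, there is a Borel field $\Pi_I(x,t)$ of symmetric tensors with $0\leq\Pi_I\leq g$, $\tr\Pi_I=|I|$, and $\Pi_I(\partial_s,\cdot)=0$, such that every invariant solution $\nu$ of the conjugate heat equation satisfies
\[
\frac{d}{d\tau}\sum_{i\in I}\int\log\lambda_i\,d\nu=2\int\langle B,\Pi_I\rangle\,d\nu
\]
in the integrated sense.
\end{lemma}

\begin{proof}
We pull back by $\phi_\tau$ and use \eqref{Transport}. The sum $\log\lambda_1+\dots+\log\lambda_j$ is the maximum of $\log\det(q_x|_E)$ over $j$-planes $E\subset\mf g$. So it is locally Lipschitz in $\tau$. Wherever it is differentiable, its derivative is twice the trace of $B$ over the image in $\mc N_x$ of any maximizing plane.

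Similarly, $2\log(v_{m_2}/v_{m_2-j'})$ is a maximum over subgroups of $\Gamma$. Its derivative is twice the trace of $B$ over the orthogonal complement in $\mc C_x$ of any maximizing subgroup. We select both maximizers in a Borel manner, independently of $\nu$, and let $\Pi_I$ be the sum of the two orthogonal projections.
\end{proof}

\subsection{Isometries of small displacement}
We next show that if a family of isometries keeps a point in a small ball, then the corresponding directions of the orbit are small. It is important that the estimate depend only polynomially on the curvature.

\begin{lemma}\label{Recurrence}
Let $t\geq T/4$, $r>0$, and $\Lambda\geq1$. Let $x$ be a principal point with $\rho(x,t)\geq r/\Lambda$.

\textsc{(a)} If $X\in\mf g$ is a unit vector with $\dist\big(x,Z\exp(uX)x\big)\leq\Lambda r$ for all $u\in[0,1]$, then $q_x(X)\leq C\Lambda^Cr^2$.

\textsc{(b)} If $S\subset Z$ is a subtorus of dimension $m_2-j+1$ with $Sx\subset\overline{B_t(x,\Lambda r)}$, then $\lambda_{m_1+j}(x)\leq C\Lambda^Cr^2$.
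\end{lemma}

\begin{proof}
Set $\varrho=r/\Lambda$. By (K3), a $(c\varrho)$-separated set in a ball of radius $C\Lambda r$ has at most $C\Lambda^{2n}$ points, provided that $\rho\geq\varrho/2$ at each of them.
\smallskip

To prove \textsc{(a)}, consider the closed symmetric set
\[
\mc T:=\big\{u\in[-1,1]:\dist\big(x,Z\exp(uX)x\big)\leq\varrho/2\big\}.
\]
Suppose that $u_1,\dots,u_N\in[0,1]$ have pairwise differences outside $\mc T$. Choose a point of each $Z\exp(u_aX)x$ within distance $\Lambda r$ of $x$. These points are $(\varrho/2)$-separated, so $N\leq C\Lambda^{2n}$. If the family is maximal, then the translates $u_a+\mc T$ cover $[0,1]$. Hence $|\mc T|\geq c\Lambda^{-2n}$.

Let $Y\in\mf h_x$ be a unit vector. The Killing field $Y_u:=\Ad(\exp uX)Y$ vanishes on $Z\exp(uX)x$. At these zeros, $\nabla Y_u$ is skew-symmetric, and its eigenvalues are those of the isotropy representation. So $|\nabla Y_u|\leq C$ there. The Jacobi equation along a minimizing geodesic to $x$ then gives $|Y_u(x)|\leq C\varrho$ for $u\in\mc T$.

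Each component of $u\mapsto Y_u(x)\in T_xM$ has the form $\psi(u)=\sum_{a=1}^{d}c_ae^{i\omega_au}$, where $d\leq\dim G$ and the $\omega_a$ are real and bounded. The Tur\'an--Nazarov inequality \cite{Naz94} states that any such sum obeys
\[
\sup_{[-1,1]}|\psi|\leq\big(C/|\mc T|\big)^{d-1}\sup_{\mc T}|\psi|.
\]
Because $\psi$ solves a monic linear \textsc{ode} of order $d$ with bounded constant coefficients, one also has $|\psi'(0)|\leq C\sup_{[-1,1]}|\psi|$. We conclude that
\[
\big|[X,Y](x)\big|\leq C\Lambda^Cr.
\]
Up to sign, $[X,Y](x)$ is the isotropy action of $Y$ on the vector $X(x)$. We square and sum over an orthonormal basis of $\mf h_x$. The Casimir operator of $\mf h_x$ on $\mc N_x$ is symmetric, with positive eigenvalues that do not depend on the metric. This proves \textsc{(a)}.
\smallskip

To prove \textsc{(b)}, we use Lemma~\ref{Tube} to find a point $x_1$ on the normal geodesic through $x$, with $d(x,x_1)\leq\varrho/2$, whose orbit has a product neighborhood of width $c\varrho$ in which all orbits have second fundamental form at most $C/\varrho$. The normal projection of this neighborhood onto $Gx_1$ is equivariant and $C$-Lipschitz.

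Suppose that two points of $Zx_1$ are within distance $c'\varrho$ of each other, where $c'$ is small. By (K3), the minimizing geodesic between them is unique, so it is fixed by their common isotropy group. Its projection to $Gx_1$ is also fixed. That projection is therefore tangent to $\mc C$, and so it lies in $Zx_1$. Thus the intrinsic distance in $Zx_1$ between the two points is at most $C\varrho$.

The connected set $Sx_1$ lies within distance $2\Lambda r$ of $x_1$. By the packing bound above, its diameter $\delta$ in the intrinsic metric of $Zx_1$ is at most $C\Lambda^{2n}\varrho$. So in the norm $|X(x_1)|$, every point of the Lie algebra $\mf s$ is within distance $\delta$ of $\Gamma$. By following a ray of $\mf s$ in steps of length at most $\delta$, one sees that all of $\mf s$ is within distance $\delta$ of the span of the lattice vectors of length at most $3\delta$. This span must then contain $\mf s$. Hence there are $\dim S$ independent vectors $X\in\Gamma$ with $|X(x_1)|\leq3\delta$.

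For each of these, the bound on the second fundamental form gives $|\nabla_{\partial_s}X|(x_1)\leq C\delta/\varrho$. The Jacobi equation along the normal geodesic yields $|X(x)|\leq C\delta$. This bounds the successive minimum of index $\dim S$ at $x$, which proves \textsc{(b)}.
\end{proof}

\subsection{Transition scales}
From now on, $J\subset\mc B$ is a compact set of principal orbits. Our constants do not depend on $J$.

\begin{lemma}\label{Scales}
There are Borel functions $\tau_1,\dots,\tau_m:J\to(0,t_1]$, bounded away from zero, such that each set $I(\sigma,\tau):=\{i:\tau<\tau_i(\sigma)\}$ is admissible, and such that
\begin{align}
\tau_i(\sigma)&\leq C\lambda_i(\sigma,t_1),\label{ScaleA}\\
\int\log\lambda_i\,d\nu_{\sigma,\tau}&\leq\log\tau+C&&\text{if }\tau=\tau_i(\sigma),\label{ScaleB}\\
\sqrt{\tau_i(\sigma)}&\leq C\big(\sqrt\tau+D_\tau(\sigma,\sigma')\big)&&\text{if }\tau_i(\sigma')\leq\tau\leq t_1.\label{ScaleC}
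\end{align}
\end{lemma}

\begin{proof}
Choose $y\in\sigma$, and set $\delta_{y,\tau}(\gamma):=W_1(\nu_{y,\tau},\nu_{\gamma y,\tau})$ for $\gamma\in G$. We say that an index $i\leq m_1$ is \emph{small} at $(\sigma,\tau)$ if there is a subspace $E\subset\mf g$ of codimension $i-1$ such that
\[
\min_{\gamma\in Z}\delta_{y,\tau}(\gamma\exp X)\leq\sqrt\tau\qquad\text{for all }X\in E\text{ of norm at most one}.
\]
We say that $i=m_1+j$ is \emph{small} if there is a subtorus $S\subset Z$ of dimension $m_2-j+1$ on which $\delta_{y,\tau}\leq\sqrt\tau$. These conditions do not depend on the choice of $y$. For fixed $\tau$, they define countable unions of closed sets of orbits. By (K1), they persist when $\tau$ increases. They also persist when $i$ increases within either block.

Choose $\ve_0>0$ less than every $\lambda_i(\cdot,t_1)$ on $J$, and define
\[
\tau_i(\sigma):=\min\Big\{t_1,\ \ve_0+2\inf\{\tau:i\text{ is small at }(\sigma,\tau)\}\Big\}.
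\]
Then each $I(\sigma,\tau)$ is admissible. If $\tau_i(\sigma)<t_1$, then $i$ is small at $(\sigma,\tau)$ for all $\tau\geq\tau_i(\sigma)$.

To prove \eqref{ScaleA}, we use $\delta_{y,\tau}(\gamma)\leq d_{t_1}(y,\gamma y)$. Given $X\in\mf g$, there is $X'\in\mf z$ with $(X-X')(y)\in\mc N_y$. The curve $\exp\big(u(X-X')\big)y$, $0\leq u\leq1$, has length $q_y(X)^{1/2}$. So for $i\leq m_1$, estimate \eqref{ScaleA} follows from the min-max principle. For $i=m_1+j$, we take the subtorus generated by lattice vectors that realize the first $m_2-j+1$ successive minima at $(y,t_1)$.

To prove \eqref{ScaleC}, we may assume that $\tau<t_1$. By \eqref{Centers} and the transitivity of $G$ on orbits, there is $y'\in\sigma'$ with $W_1(\nu_{y,\tau},\nu_{y',\tau})\leq D_\tau(\sigma,\sigma')+C\sqrt\tau$. It follows that
\[
\delta_{y,\tau}\leq\delta_{y',\tau}+2D_\tau(\sigma,\sigma')+C\sqrt\tau.
\]
So $i$ is small for $\sigma$ at the scale $C\big(\sqrt\tau+D_\tau(\sigma,\sigma')\big)^2$, unless that scale exceeds $t_1$. Since $\ve_0\leq\tau$, we obtain \eqref{ScaleC} in either case.

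Finally, let $\tau=\tau_i(\sigma)$. If $\tau\geq T/4$, then \eqref{ScaleB} follows from $\lambda_i\leq C$. Otherwise $i$ is small at $(\sigma,\tau)$, and $t=t_1-\tau\geq T/4$. Let $z$ be a center of $\nu_{y,\tau}$. Then $\gamma z$ is a center of $\nu_{\gamma y,\tau}$. So if $\delta_{y,\tau}(\gamma)\leq\sqrt\tau$, then $d(x,\gamma x)\leq2d(x,z)+C\sqrt\tau$ for all $x$. We apply Lemma~\ref{Recurrence} with $r=\sqrt\tau$ and
\[
\Lambda(x):=C+\frac{2d(x,z)}{\sqrt\tau}+\frac{\sqrt\tau}{\rho(x,t)}.
\]
Together with the min-max principle, this gives $\lambda_i(x)\leq C\Lambda(x)^C\tau$ at each principal point. By (K1) and (K4), for all $\eta,k>0$, one has
\[
\nu_{y,\tau}\{\rho<\eta\sqrt\tau\}\leq C\eta k^{n-1}+Ce^{-k^2/9}.
\]
Taking $k=\eta^{-1/(2n)}$ bounds this by $C\sqrt\eta$ for $\eta\leq1$. Hence $\int\log\Lambda\,d\nu_{y,\tau}\leq C$. Because $\lambda_i$ is invariant, this proves \eqref{ScaleB}.
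\end{proof}

\section{Approximate self-similarity}\label{Defect}

We use the subscript $\sigma$ for quantities associated to $\nu_{\sigma,\tau}$. One expects this measure to look static in the directions indexed by $I(\sigma,\tau)$, and to look like a shrinking soliton in the others. We measure the discrepancy by
\[
\Xi_\sigma:=B_\sigma-\frac{g-\Pi_{I(\sigma,\tau)}}{2\tau}.
\]

\begin{lemma}\label{DefectBound}
For every $\sigma\in J$, one has
\[
\int_0^{t_1}2\tau\int|\Xi_\sigma|^2\,d\nu_{\sigma,\tau}\,d\tau\leq C.
\]
\end{lemma}

\begin{proof}
We write $I=I(\sigma,\tau)$ and $L_i(\tau):=\int\log\lambda_i\,d\nu_{\sigma,\tau}$. Since $|g-\Pi_I|^2\leq n-|I|$, we have
\[
2\tau|\Xi_\sigma|^2\leq2\tau|B_\sigma|^2-2\tr B_\sigma+2\langle B_\sigma,\Pi_I\rangle+\frac{n-|I|}{2\tau}.
\]
By \eqref{Perelman} and Lemma~\ref{Projection}, it follows that
\[
2\tau\int|\Xi_\sigma|^2\,d\nu_{\sigma,\tau}\leq
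-\frac{d}{d\tau}\Big(\tau\mc F_\sigma+\mc S_\sigma-\frac n2\log\tau\Big)
+\sum_{i\in I}\frac{d}{d\tau}\Big(L_i-\frac12\log\tau\Big).
\]
We integrate over $[\ve,t_1]$, where $\ve<\min_i\tau_i(\sigma)$. At $\tau=t_1$, the first expression in parentheses is at least $-C$, by the density bound in (K1) and the lower bound for $R$. At $\tau=\ve$, convexity of $\mc F$ in the measure gives $\ve\mc F_\sigma\leq n/2$. Also, \eqref{Centers}, \eqref{MaxEntropy}, and \eqref{OrbitVolume} give
\[
\mc S_\sigma(\ve)\leq\frac12\log\ve+\frac12\sum_{i=1}^mL_i(\ve)+C.
\]
The terms in $\log\ve$ cancel, because $1-n+m=0$. We are left with
\[
\int_\ve^{t_1}2\tau\int|\Xi_\sigma|^2\,d\nu_{\sigma,\tau}\,d\tau
\leq C+\sum_{i=1}^m\Big(L_i(\tau_i)-\frac12\log\tau_i-\frac12L_i(\ve)\Big).
\]
Since $\sigma$ is principal, $L_i(\ve)\to\log\lambda_i(\sigma,t_1)$ as $\ve\searrow0$. By \eqref{ScaleA} and \eqref{ScaleB}, the limit of each summand is at most $C$.
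\end{proof}

\section{An entropy formula for mixtures}\label{Mixtures}

Let $\mu$ be a probability measure on $J$. We set $\bar\nu_\tau:=\int\nu_{\sigma,\tau}\,d\mu(\sigma)$ and use a bar for the quantities associated to it. For fixed $\tau$, we write $\E$ and $\Prob$ for expectation and probability with respect to $d\mu(\sigma)\,d\nu_{\sigma,\tau}(x)$. A subscript $x$ denotes conditioning on $x$. Thus $\E_x$ is integration against $e^{\bar f(x)-f_\sigma(x)}d\mu(\sigma)$. We let $\sigma'$ be a second sample from this conditional law, independent of $\sigma$ given $x$. Finally, we define
\[
b:=\E_x(B_\sigma)_{ss},\qquad\Var_xB:=\E_x|B_\sigma-\E_xB_\sigma|^2,
\]
and
\[
\mc M(\tau):=\bar h+\E h_\sigma-\frac12\log\tau+\tau\big(\E\mc F_\sigma-\bar{\mc F}\big).
\]

\begin{lemma}\label{Formula}
The quantity $\mc M$ evolves by
\[
\frac{d\mc M}{d\tau}=2\tau\,\E\left[\bar B_{ss}^2-\Big(b-\frac1{2\tau}\Big)^2-\Var_xB\right].
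\]
\end{lemma}

\begin{proof}
Differentiating $e^{-\bar f}=\int e^{-f_\sigma}d\mu$ twice shows that $\E_x\nabla^2f_\sigma-\nabla^2\bar f$ is the conditional covariance of $\nabla f_\sigma$. All of these gradients are multiples of $\partial_s$. So on the principal set, we have
\[
\E_xB_\sigma=\bar B+V\,ds\otimes ds,\qquad V:=\Var_x(\partial_sf_\sigma).
\]
It follows that $\bar B_{ss}=b-V$, that $\E\mc F_\sigma-\bar{\mc F}=\E V$, and that
\[
\E_x|B_\sigma|^2-|\bar B|^2=\Var_xB+b^2-\bar B_{ss}^2.
\]
Using \eqref{Perelman} and \eqref{Evolve-h}, we obtain
\[
\frac{d\mc M}{d\tau}=\E(b-V)+\E b-\frac1{2\tau}+\E V-2\tau\,\E\big[\Var_xB+b^2-\bar B_{ss}^2\big].
\]
Completing the square in $b$ gives the result.
\end{proof}

\begin{corollary}\label{LengthBound}
Suppose that the density of $\mu$ with respect to length at time $t_1$ is at most $1/\ell$. Then for every $\tau_0\in(0,t_1]$, one has
\[
\log\ell\leq\bar h(\tau_0)+C+C\int_0^{\tau_0}\Prob\big\{I(\sigma,\tau)\neq I(\sigma',\tau)\big\}\,\frac{d\tau}{\tau}.
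\]
\end{corollary}

\begin{proof}
We have $b-\frac1{2\tau}=\E_x(\Xi_\sigma)_{ss}$ and $\Var_xB\leq2\Var_x\Xi+\frac1{2\tau^2}\Var_x\Pi_{I(\sigma,\tau)}$. The tensor $\Pi_{I(\sigma,\tau)}$ depends on $\sigma$ only through its index set. So Lemma~\ref{Formula} implies that
\[
\frac{d\mc M}{d\tau}\geq-4\tau\,\E|\Xi_\sigma|^2-\frac C\tau\,\Prob\big\{I(\sigma,\tau)\neq I(\sigma',\tau)\big\}.
\]
By Lemma~\ref{DefectBound}, the first term on the right has bounded integral.

At $\tau_0$, we have $h_\sigma\leq\frac12\log\tau_0+C$, $\tau_0\mc F_\sigma\leq n/2$, and $\bar{\mc F}\geq-C$. Hence $\mc M(\tau_0)\leq\bar h(\tau_0)+C$.

Because $J$ is a compact set of principal orbits, the short-time expansion of the heat kernel shows that the density of $\pi_*\nu_{\sigma,\tau}$ is at most $\tau^{-1/2}\exp\big(-d_{t_1}(\sigma,\cdot)^2/5\tau\big)$ for all $\sigma\in J$, once $\tau$ is small enough depending on $t_1$ and $J$. For such $\tau$, we get $h_\sigma\geq\frac12\log\tau$, and the density of $\pi_*\bar\nu_\tau$ is at most $\sqrt{5\pi}/\ell<4/\ell$. Since $\E V\geq0$, it follows that $\mc M(\tau)\geq\log(\ell/4)$. Integrating from $\tau$ to $\tau_0$ completes the proof.
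\end{proof}

\section{Proof of the Main Theorem}\label{Proof}

We now bound the quantity $A$ defined in \eqref{DefA}. We may assume that $A\geq4$. Choose $\sigma_0$ and $\tau_0$ at which the expression in \eqref{DefA} is at least $A/2$. Then $|\mc B|\geq2\sqrt{\tau_0}$. If $\mc B$ is a circle, let $J=\mc B$. Otherwise, let $J$ be a compact subinterval of the interior of $\mc B$ with $|\mc B\setminus J|\leq\sqrt{\tau_0}$. Writing $d\sigma$ for length at time $t_1$, we define $\mu$ on $J$ by
\[
d\mu:=\frac{w\,d\sigma}{\ell},\qquad
w(\sigma):=\exp\left(-\frac{D_{\tau_0}(\sigma_0,\sigma)}{\sqrt{\tau_0}}\right),\qquad
\ell:=\int_Jw\,d\sigma.
\]
Our choices ensure that
\begin{equation}\label{ell}
\ell\geq cA\sqrt{\tau_0}.
\end{equation}
By \eqref{Ahlfors} and \eqref{ell}, one has $\int D_{\tau_0}(\sigma_0,\cdot)\,d\mu\leq C\sqrt{\tau_0}$. Hence \eqref{Centers} and \eqref{MaxEntropy} give
\begin{equation}\label{Top}
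\bar h(\tau_0)\leq\frac12\log\tau_0+C.
\end{equation}
Because $D_\tau$ is nonincreasing in $\tau$, we also have
\begin{equation}\label{Weight}
w(\sigma')\leq w(\sigma)\,e^{D_\tau(\sigma,\sigma')/\sqrt\tau}\qquad\text{for }\tau\leq\tau_0.
\end{equation}

It remains to estimate the integral in Corollary~\ref{LengthBound}. We first show that $\sigma'$ is unlikely to be far from $\sigma$.

\begin{lemma}\label{Tail}
For all $\sigma\in J$, $\tau\leq\tau_0$, and $k\geq0$, one has
\[
\Prob\big\{D_\tau(\sigma,\sigma')\geq k\sqrt\tau\ \big|\ \sigma\big\}\leq CA^{1/3}e^{-ck^2}.
\]
\end{lemma}

\begin{proof}
Fix $\sigma$, and define
\[
F:=\{\sigma'\in J:D_\tau(\sigma,\sigma')\geq k\sqrt\tau\},\qquad
U:=\{x:d(\pi(x),z_\sigma)\leq k\sqrt\tau/2\}.
\]
The probability in question is $\int\Prob_x(F)\,d\nu_{\sigma,\tau}(x)$. For $\sigma'\in F$, it follows from \eqref{Centers} that $\nu_{\sigma',\tau}(U)\leq C\exp\big(-cD_\tau(\sigma,\sigma')^2/\tau\big)$. So by \eqref{Ahlfors} and \eqref{Weight}, there is $c_0>0$ such that
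\[
\int_F\nu_{\sigma',\tau}(U)\,d\mu(\sigma')\leq C\,\frac{w(\sigma)\sqrt\tau}{\ell}\,\delta^3,
\qquad\text{where }\delta:=\big(Ae^{-c_0k^2}\big)^{1/3}.
\]
The left side equals $\int_U\Prob_x(F)\,d\bar\nu_\tau$. Hence the invariant set $U':=\{x\in U:\Prob_x(F)\geq\delta\}$ satisfies
\[
\bar\nu_\tau(U')\leq C\,\frac{w(\sigma)\sqrt\tau}{\ell}\,\delta^2.
\]

On the other hand, the orbits in $J$ within distance $\sqrt\tau$ of $\sigma$ at time $t_1$ form a set of length at least $\sqrt\tau$. On this set, $w\geq w(\sigma)/e$. So (K2) gives
\[
\bar\nu_\tau(U')\geq c\,\frac{w(\sigma)\sqrt\tau}{\ell}\,\nu_{\sigma,\tau}(U')^2.
\]
Therefore $\nu_{\sigma,\tau}(U')\leq C\delta$. Splitting $M$ into $U'$, $U\setminus U'$, and $M\setminus U$, we bound the probability by $C\delta+\delta+Ce^{-k^2/36}$.
\end{proof}

\begin{lemma}\label{Mismatch}
One has
\[
\int_0^{\tau_0}\Prob\big\{I(\sigma,\tau)\neq I(\sigma',\tau)\big\}\,\frac{d\tau}{\tau}\leq C+C\log\log A.
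\]
\end{lemma}

\begin{proof}
The law of $(\sigma,\sigma')$ is symmetric. So the probability in the integrand is at most
\[
2\sum_{i=1}^m\Prob\big\{\tau_i(\sigma')\leq\tau<\tau_i(\sigma)\big\}.
\]
We fix $i$, condition on $\sigma$, and set $\xi:=\tau_i(\sigma)/\tau$. By \eqref{ScaleC}, the event requires both $\xi>1$ and $D_\tau(\sigma,\sigma')\geq(c\sqrt\xi-1)\sqrt\tau$. By Lemma~\ref{Tail}, the integral of its conditional probability is at most
\[
\int_1^\infty\min\big\{1,\,CA^{1/3}e^{-c\xi}\big\}\,\frac{d\xi}{\xi}\leq C+\log\log A.
\]
Averaging over $\sigma$ and summing over $i$ gives the result.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Because $w\leq1$, Corollary~\ref{LengthBound} applies to $\mu$. Combining it with \eqref{ell}, \eqref{Top}, and Lemma~\ref{Mismatch}, we obtain
\[
\log A\leq C+C\log\log A.
\]
So $A$ is bounded independently of $t_1$. Part \textsc{(ii)} now follows from \eqref{Ahlfors}.

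At $\tau=t_1$, one has $D_\tau\leq\diam\big(M,g(0)\big)$. Hence Part \textsc{(ii)} bounds the length of $\mc B$ at every time $t_1\in[T/2,T)$. By \eqref{KillingBound}, the orbits have uniformly bounded diameter. Since the flow is smooth on $[0,T/2]$, this proves Part \textsc{(i)}.
\end{proof}

\appendix

\section{Actions of cohomogeneity one}\label{Actions}

The nonprincipal orbits are the endpoints of $\mc B$. Such an orbit is called \emph{exceptional} if it has codimension one, and \emph{singular} otherwise.

\begin{lemma}\label{Cover}
It suffices to prove the Main Theorem for effective actions without exceptional orbits.
\end{lemma}

\begin{proof}
The exceptional orbits are exactly the one-sided orbits of codimension one. If there are any, then the mod~$2$ intersection number with their union defines a connected double cover, in which their preimages are two-sided. A finite cover of $G$ acts on this manifold without exceptional orbits. Neither this step nor division by the ineffective kernel affects the normalizer condition.

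The diameter of $M$ is at most that of its cover. By \eqref{Centers}, the preimage of a $D_\tau$-ball of radius $r$ lies in at most two $D_\tau$-balls of radius $r+C\sqrt\tau$. So both parts of the theorem descend to $M$.
\end{proof}

\begin{lemma}\label{Tube}
Suppose that there are no exceptional orbits. Let $x$ be a principal point with $\rho(x,t)\geq\varrho$. Then the normal geodesic through $x$ contains a point $x_1$ with $d(x,x_1)\leq\varrho/2$ such that the $(c\varrho)$-neighborhood of $Gx_1$ is the product of $Gx_1$ with an interval. The orbits in this neighborhood have second fundamental form at most $C/\varrho$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the unit-speed normal geodesic with $\gamma(0)=x$. The fields in $\mf g$ restrict to an $m$-dimensional Lagrangian space of normal Jacobi fields along $\gamma$. The point $\gamma(s)$ lies in a singular orbit exactly when a nonzero field in this space vanishes at $s$.

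By the curvature bound, no nonzero Jacobi field vanishing at $s=-3\varrho/4$ has a zero in $[-\varrho/2,\varrho/2]$. The Sturm separation theorem says that the numbers of focal points of two Lagrangian spaces on an interval differ by at most $m$; see \cite{Lyt09}. So $\gamma$ meets singular orbits at most $m$ times in $[-\varrho/2,\varrho/2]$. There is thus an open subinterval of length $\varrho/(m+1)$ on which all orbits are principal. The shape operator is a finite solution of the Riccati equation on this subinterval, so it is bounded by $C/\varrho$ on the middle half. We take $x_1$ to be the image of the midpoint.

If $\mc B$ is an interval, then the orbits along this subinterval are distinct, and we are done. If $\mc B$ is a circle, then we also need its length to be at least $c$, which is a case of \cite{IK03}. To see this directly, evolve an invariant map $M\to\mathbb R/\mathbb Z$ of degree one on $\mc B$ by the heat equation. Its degree is constant, and its gradient stays bounded. Since $\varrho\leq1$, the result follows after decreasing $c$.
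\end{proof}

\section{Actions that satisfy Assumption~\ref{A}}\label{Examples}

If $\mf h$ annihilates no nonzero vector in $\mf g/\mf h$, then it is its own normalizer. This is the case for $\mathrm{SO}(k+1)$ acting on $\mc S^k$ with $k\geq2$, for all symmetric spaces of compact type, for $\mathrm{Sp}(k)\mathrm{Sp}(1)$ acting on $\mc S^{4k-1}$, and for $\mathrm{Spin}(9)$ acting on $\mc S^{15}$.

If $\mf h+\mf z$ has maximal rank in $\mf g$, then it is its own normalizer, and so it is also the normalizer of $\mf h$. This is the case if $\chi(G/H)\neq0$, if $G$ is a torus, or if $G/H$ is a principal torus bundle over a flag manifold whose structure torus lies in the center of $G$. In particular, it holds for $\mathrm U(k)$ acting on $\mc S^{2k-1}$ or on its quotients by subgroups of the Hopf circle.

Finally, the normalizer condition is preserved by taking products of homogeneous spaces. None of these examples requires any condition on the singular orbits.

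\end{document}
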